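\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\raz}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{Sarnak's program for $\mathfrak{B}$-free integers in number fields, by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Remove from the ring of integers of a number field infinitely many pairwise coprime ideals whose reciprocal norms have a finite sum. Ara\'ujo, Dymek and Ku\l aga-Przymus showed that the remaining set satisfies Sarnak's program: it is generic for the Mirsky measure, the measure-preserving system is a group rotation, and the orbit closure is the admissible subshift, which has an explicit entropy and a non-trivial joining with the rotation. We give a short, self-contained proof of these theorems in full generality, and of proximality. One division with remainder replaces the successive minima and the Prime Ideal Theorem. One union bound replaces the entropy theory used to construct the isomorphism.
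\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
The square-free integers are what is left of $\Z$ after one residue class has been deleted modulo each $p^2$. In his lectures on the randomness of the M\"obius function, Sarnak~\cite{Sarnak} looked at their indicator $\mu^2$ as a point of the shift space $\{0,1\}^\Z$. He stated five properties of this point and of its orbit closure $X$:
\begin{enumerate}[(A)]
\item blocks occur in $\mu^2$ with limiting frequencies, and these define an invariant measure of entropy zero;
\item $X$ has topological entropy $6/\pi^2$;
\item a sequence lies in $X$ exactly when its support misses a class modulo every $p^2$;
\item $X$ is proximal, and the zero sequence forms its only minimal set;
\item $X$ has no non-trivial equicontinuous factor, yet admits a non-trivial joining with the rotation on $\prod_p\Z/p^2\Z$.
\end{enumerate}
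The list, now known as Sarnak's program, has been carried to several other sieves.

\paragraph{Square-free and $\mathscr{B}$-free integers}
For $\mu^2$ itself, see Cellarosi and Sinai~\cite{CS} for (A) and Peckner~\cite{Peckner} for (B) and (C). El Abdalaoui, Lema\'nczyk and de la Rue~\cite{ELR} obtained (A)--(C) with the squares of primes replaced by any infinite pairwise coprime set $\mathscr{B}$ satisfying $\sum_{b\in\mathscr{B}}1/b<\infty$. Arbitrary sets $\mathscr{B}$ are the subject of~\cite{DKKL}.

\paragraph{Lattice points and $k$-free algebraic integers}
The $k$-free points of a lattice were treated by Pleasants and Huck~\cite{PH} and by Huck and Baake~\cite{HB}. Cellarosi and Vinogradov~\cite{CV} proved (A) for the $k$-free integers of a number field.

\paragraph{$\gB$-free integers in number fields}
A common generalization was proposed by Baake and Huck~\cite{BH}. Let $K$ be a number field. An infinite family $\gB=\{\gb_\ell:\ell\geq1\}$ of non-zero proper ideals of $\OK$ is called \emph{Erd\H{o}s} if its members are pairwise coprime and $\sum_\ell 1/|\OK/\gb_\ell|<\infty$. The set to be studied is
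\[
\mathcal{F}_\gB:=\OK\setminus\bigcup_{\ell\geq1}\gb_\ell .
\]
Ara\'ujo, Dymek and Ku\l aga-Przymus~\cite{ADK} established the program for it, referring to Dymek~\cite{Dymek} for (D). A version of (C), with positive densities of patterns, also appears in~\cite[Proposition~5.2]{BBHLN}. More recently, Ara\'ujo~\cite{AI,AII} extended the program to sieves over \'etale algebras, and Cellarosi~\cite{Cel} proved intrinsic ergodicity.

\subsection{Results}
We reprove (A)--(E) for every Erd\H{o}s family in every number field. The statements, given in Section~\ref{se:results}, are known; our contribution is the proof. The argument of~\cite{ADK} has two hard steps, and each is replaced by a lemma of a few lines.

The first step is to show that $\bigcup_{\ell>L}\gb_\ell$ has small upper density when $L$ is large. In~\cite{ADK} this combines Widmer's lattice point estimate~\cite{Widmer}, the bounds of Fr\k{a}czyk, Harcos and Maga for the successive minima of ideals~\cite{FHM}, Minkowski's second theorem and the Prime Ideal Theorem. The same tools are set up in~\cite{AI}. The shortest treatment we know is that of Gundlach and Kl\"uners~\cite[\S3.3]{GK}, written for $k$-free integers. They bound the number of \emph{non-zero} points of an ideal in a ball, using Schmidt's lattice point estimate, Minkowski's second theorem and the field norm. Lemma~\ref{lm:division} is an inequality of the same kind, and its proof needs none of these. It rests on one observation: if an ideal has a short non-zero element, then dividing by that element gives every residue class a short representative.

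The second step is to invert the map that codes the rotation. In~\cite{ADK} this requires the entropies of a family of auxiliary subshifts, the existence of a measure of maximal entropy, the variational principle, the ergodic decomposition and coalescence. We use a union bound (Lemma~\ref{lm:classes}), which does not even need ergodicity. Once the auxiliary subshifts are gone, the entropy formula is a direct count.

The rest of the argument is a condensed form of earlier ideas. Periodic approximation in Section~\ref{ss:Ai} and the use of one ideal for each prescribed zero in Section~\ref{ss:C} come from~\cite[Theorem~4.1 and Proposition~2.5]{ELR}, as they do in~\cite{ADK}. For $K=\Q$, a proof of the isomorphism without entropy is also in~\cite{ELR}. Counting subsets to compute the entropy is familiar from~\cite{PH,ELR,DKKL}, and creating holes to obtain proximality from~\cite{HB}. The set $Y$, the map $\theta$ and the joining below are those of~\cite{ADK}. Rounding a quotient to a nearby integer is the classical device behind the Euclidean algorithm in $\Z[i]$.

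\section{Objects and notation}\label{se:notation}

\paragraph{Number fields and ideals}
Put $d=[K:\Q]$, and write $N(\ga)=|\OK/\ga|$ for a non-zero ideal $\ga$. For $x\in K$ let $\|x\|$ be the maximum of $|\phi(x)|$ over the embeddings $\phi\colon K\to\mathbb{C}$, so that $\|xy\|\leq\|x\|\,\|y\|$. This extends to a norm on the $d$-dimensional real space $V=K\otimes_\Q\R$, in which $\OK$ is a lattice. Fix a $\Z$-basis $e_1,\dots,e_d$ of $\OK$ and put $\rho=\sum_i\|e_i\|$. Rounding coordinates in this basis shows that
\begin{equation}\label{eq:round}
\text{for each }z\in K\text{ there is }q\in\OK\text{ with }\|z-q\|\leq\rho .
\end{equation}

\paragraph{F\o lner sequence and densities}
For real $n>0$ let $B_n=\{a\in\OK:\|a\|\leq n\}$. Normalize volume on $V$ so that $\OK$ has covolume one, and let $\kappa$ be the volume of the unit ball. For each \emph{fixed} non-zero ideal $\ga$ and $u\in\OK$,
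\begin{equation}\label{eq:count}
|B_n\cap(u+\ga)|\sim\kappa n^d/N(\ga)\qquad(n\to\infty).
\end{equation}
Indeed, attach a fundamental parallelepiped of $\ga$ to each point being counted. These tiles are disjoint and have volume $N(\ga)$, and their union lies between the balls of radii $n-t$ and $n+t$, with $t$ independent of $n$.

In particular $|B_n|\sim\kappa n^d$. Since $B_{n-\|u\|}\subseteq B_n\cap(B_n+u)$, the sets $B_n$ form a F\o lner sequence. Hence the upper density $\overline{d}(M)=\limsup_n|M\cap B_n|/|B_n|$ of a set $M\subseteq\OK$ is unchanged when $M$ is translated.

\paragraph{Notions from dynamics}
The group $\OK$ acts on $\{0,1\}^{\OK}$ by the shifts $(S_ax)(b)=x(a+b)$. We write $\supp x=\{a:x(a)=1\}$, and $x\leq y$ means $\supp x\subseteq\supp y$. A \emph{cylinder} on a finite set $F\subseteq\OK$ is a set $\{x:F\cap\supp x=A\}$ with $A\subseteq F$. A point $x$ is \emph{generic} for a probability measure $\nu$ along $(B_n)$ if
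\[
\frac{1}{|B_n|}\sum_{a\in B_n}f(S_ax)\to\int f\,d\nu
\]
for all continuous $f$. Indicators of cylinders span a dense subspace, so they are the only $f$ that need testing. The \emph{topological entropy} of a subshift $X$ is
\[
h_{top}(X,S)=\lim_{n\to\infty}\frac{\log_2\gamma(n)}{|B_n|},\qquad\text{where }\gamma(n)=|\{x|_{B_n}:x\in X\}|.
\]
A system is \emph{proximal} if the distance between $S_ax$ and $S_ay$ has lower limit zero as $a\to\infty$, for any two points $x,y$. A \emph{topological joining} of two systems is a closed invariant subset of their product that projects onto both. It is \emph{non-trivial} if it is not the whole product.

\paragraph{The rotation and its coding}
From now on $\gB$ is an Erd\H{o}s family. Set $N_\ell=N(\gb_\ell)\geq2$ and
\[
\tau_L=\sum_{\ell>L}\frac1{N_\ell},\qquad
\delta_L=\prod_{\ell\leq L}\Big(1-\frac1{N_\ell}\Big),\qquad
\delta=\prod_{\ell\geq1}\Big(1-\frac1{N_\ell}\Big),
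\]
so that $\tau_L\to0$ and $\delta_L\to\delta$. Let $G=\prod_{\ell\geq1}\OK/\gb_\ell$. Under its Haar measure $\PP$, the coordinates $g_\ell$ are independent and uniformly distributed. The rotation $T_a$ adds $a\in\OK$ to every coordinate.

By the Chinese Remainder Theorem, $\OK$ maps onto $\prod_{\ell\leq L}\OK/\gb_\ell$, and the fibres are the cosets of one ideal. So~\eqref{eq:count} gives, for every $g\in G$ and every function $h$ of the first $L$ coordinates,
\begin{equation}\label{eq:equi}
\frac1{|B_n|}\sum_{a\in B_n}h(T_ag)\to\int h\,d\PP .
\end{equation}
(Thus the rotation is uniquely ergodic, although we shall only use~\eqref{eq:equi} itself.)

Define $\varphi_L,\varphi\colon G\to\{0,1\}^{\OK}$ by
\begin{align*}
\varphi_L(g)(a)=1&\iff g_\ell+a\neq0\text{ in }\OK/\gb_\ell\text{ for all }\ell\leq L,\\
\varphi(g)(a)=1&\iff g_\ell+a\neq0\text{ in }\OK/\gb_\ell\text{ for all }\ell\geq1 .
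\end{align*}
Each of these maps intertwines $T_a$ with $S_a$. The $\varphi_L$ are continuous and decrease pointwise to $\varphi$, so $\varphi$ is Borel. The indicator of $\mathcal{F}_\gB$ is $\eta:=\varphi(0)$, and $X_\eta$ denotes its orbit closure. The \emph{Mirsky measure} is $\nu_\eta:=\varphi_*\PP$.

\paragraph{Admissible sequences}
A subset of $\OK$ is \emph{admissible} if it misses at least one class modulo each $\gb_\ell$. Let $X_\gB$ be the set of sequences with admissible support. It is shift-invariant, and it is closed because a failure of admissibility is witnessed by finitely many points. Calling a missed class $-g_\ell$, we see that
\begin{equation}\label{eq:adm}
x\in X_\gB\iff x\leq\varphi(g)\text{ for some }g\in G .
\end{equation}
In particular $X_\eta\subseteq X_\gB$ and $\nu_\eta(X_\gB)=1$.

\section{The theorems and their proofs}\label{se:results}
In all five statements, $K$ is any number field and $\gB$ is any Erd\H{o}s family in $\OK$. Theorems A, B, C and E are the main results of~\cite{ADK}.

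\begin{Thx}\label{thm:A}
\leavevmode
\begin{enumerate}[(i)]
\item The measure $\nu_\eta$ is shift-invariant and has $\eta$ as a generic point along $(B_n)$.
\item The map $\varphi$ is an isomorphism of measure-preserving systems from $(G,T,\PP)$ to $(X_\gB,S,\nu_\eta)$. Both have Kolmogorov entropy zero.
\end{enumerate}
\end{Thx}

\begin{Thx}\label{thm:B}
$h_{top}(X_\gB,S)=\prod_{\ell\geq1}\big(1-1/N(\gb_\ell)\big)$.
\end{Thx}

\begin{Thx}\label{thm:C}
The orbit closure $X_\eta$ and the topological support of $\nu_\eta$ both equal $X_\gB$.
\end{Thx}

\begin{Thx}\label{thm:D}
The system $(X_\gB,S)$ is proximal, and its only minimal subset consists of the zero sequence.
\end{Thx}

\begin{Thx}\label{thm:E}
The systems $(X_\gB,S)$ and $(G,T)$ admit a non-trivial topological joining, although every equicontinuous factor of $(X_\gB,S)$ is a single point.
\end{Thx}

\subsection{Proof of Theorem~\ref{thm:A} (i)}\label{ss:Ai}

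\begin{Lemma}\label{lm:division}
For every non-zero ideal $\gb$ and every $n>0$,
\[
\big|(B_n\cap\gb)\setminus\{0\}\big|\leq\frac{|B_{(1+\rho)n}|}{N(\gb)} .
\]
\end{Lemma}
\begin{proof}
We may assume that $B_n\cap\gb$ contains some $b\neq0$. Given $a\in\OK$, use~\eqref{eq:round} to find $q\in\OK$ with $\|a/b-q\|\leq\rho$. The remainder $a-qb=b(a/b-q)$ is congruent to $a$ modulo $\gb$ and lies in $B_{\rho n}$. So $B_{\rho n}$ contains a full set $R$ of representatives modulo $\gb$. The $N(\gb)$ translates $r+(B_n\cap\gb)$, $r\in R$, are disjoint and lie in $B_{(1+\rho)n}$.
\end{proof}

Summing over $\ell>L$ gives
\begin{equation}\label{eq:tail}
\sum_{\ell>L}\big|(B_n\cap\gb_\ell)\setminus\{0\}\big|\leq\tau_L\,|B_{(1+\rho)n}| .
\end{equation}
Since $|B_n|\sim\kappa n^d$, the set $M_L=\bigcup_{\ell>L}\gb_\ell$ therefore satisfies $\overline{d}(M_L)\leq(1+\rho)^d\tau_L$.

Let $f$ be the indicator of a cylinder on $F$. The sequences $\eta$ and $\varphi_L(0)$ agree outside $M_L$, so $f(S_a\eta)=f(\varphi_L(T_a0))$ unless $a\in M_L-F$. Applying~\eqref{eq:equi} to $h=f\circ\varphi_L$, we get
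\[
\limsup_{n\to\infty}\bigg|\frac1{|B_n|}\sum_{a\in B_n}f(S_a\eta)-\int f\circ\varphi_L\,d\PP\bigg|
\leq\overline{d}(M_L-F)\leq|F|(1+\rho)^d\tau_L .
\]
As $L\to\infty$, the bound tends to zero, and the integral tends to $\int f\,d\nu_\eta$ by dominated convergence. Hence $\eta$ is generic. The measure $\nu_\eta$ is invariant because $\PP$ is invariant and $\varphi$ is equivariant.\qed

\subsection{Proof of Theorem~\ref{thm:C}}\label{ss:C}
Both $X_\eta$ and the support of $\nu_\eta$ lie in $X_\gB$, and by genericity the orbit of $\eta$ enters every cylinder of positive measure. So it suffices to prove that $\nu_\eta\{x:F\cap\supp x=A\}>0$ whenever $F$ is finite and $A\subseteq F$ is admissible.

The sum in~\eqref{eq:tail} is finite, so a non-zero element of $\OK$ lies in only finitely many $\gb_\ell$. Thus for all large $\ell$ the elements of $F$ are distinct modulo $\gb_\ell$. Give each $b\in F\setminus A$ its own such index $\ell(b)$, and impose one condition on each coordinate of $g\in G$:
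\[
g_{\ell(b)}=-b\quad\text{for }b\in F\setminus A,\qquad\qquad
g_\ell\notin-A\bmod\gb_\ell\quad\text{for all other }\ell .
\]
These conditions force $F\cap\supp\varphi(g)=A$. They are independent, and each has positive probability because $A$ is admissible. Those of the second kind fail with probabilities at most $|A|/N_\ell$, which are summable. So all the conditions hold together with positive probability.\qed

\subsection{Proof of Theorem~\ref{thm:B}}
By Theorem~\ref{thm:A}~(i), the support of $\eta$ has density $\nu_\eta\{x:x(0)=1\}=\delta$. Every $x\leq\eta$ belongs to $X_\gB$, which gives the first inequality in
\[
2^{(\delta+o(1))|B_n|}\leq\gamma(n)\leq N_1\cdots N_L\,2^{(\delta_L+o(1))|B_n|}\qquad(L\text{ fixed},\ n\to\infty).
\]
For the second, \eqref{eq:adm} shows that every $x\in X_\gB$ lies below some $\varphi_L(g)$. There are at most $N_1\cdots N_L$ such sequences, and the support of each has density $\delta_L$ by~\eqref{eq:equi}. Hence $\delta\leq h_{top}(X_\gB,S)\leq\delta_L$, and we let $L\to\infty$.\qed

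\subsection{Proof of Theorem~\ref{thm:A} (ii)}
Let $Y$ be the set of sequences whose support misses \emph{exactly} one class modulo each $\gb_\ell$. For $x\in Y$, denote that class by $-\theta(x)_\ell$. Missing a given class is a closed condition on $x$, so the invariant set $Y$ and the map $\theta\colon Y\to G$ are Borel.

\begin{Lemma}\label{lm:classes}
For $\PP$-almost every $g$ we have $\varphi(g)\in Y$.
\end{Lemma}
\begin{proof}
Fix $\ell$ and a class $c$ modulo $\gb_\ell$. Let $E$ be the event that $c\neq-g_\ell$ and yet $\supp\varphi(g)$ misses $c$. There are countably many pairs $(\ell,c)$, so it is enough to show that $\PP(E)=0$.

Take $L\geq\ell$ and condition on any values of $g_1,\dots,g_L$ with $c\neq-g_\ell$. By the Chinese Remainder Theorem there is $a$ in the class $c$, depending only on these values, with $g_k+a\neq0$ for all $k\leq L$. If $E$ occurs, then $\varphi(g)(a)=0$, so $g_k=-a$ for some $k>L$. This has conditional probability at most $\tau_L$. Hence $\PP(E)\leq\tau_L$ for every $L\geq\ell$, and $\PP(E)=0$.
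\end{proof}

The support of $\varphi(g)$ always misses $-g_\ell$, so $\theta(\varphi(g))=g$ whenever $\varphi(g)\in Y$. Therefore $\varphi$ and $\theta$ are mutually inverse Borel bijections between the invariant Borel sets
\[
\varphi^{-1}(Y)\qquad\text{and}\qquad\{x\in Y:\varphi(\theta(x))=x\}.
\]
The first has full $\PP$-measure by the lemma, and so the second has full $\nu_\eta$-measure. This is the required isomorphism. Finally, the partitions of $G$ according to $(g_1,\dots,g_L)$ are finite and invariant, so each has entropy zero for the action. They increase to the Borel $\sigma$-algebra, so the action has entropy zero.\qed

\subsection{Proof of Theorems~\ref{thm:D} and~\ref{thm:E}}
Let $x,y\in X_\gB$, say $x\leq\varphi(g)$ and $y\leq\varphi(g')$, and let $F\subseteq\OK$ be finite. Choose $2|F|$ distinct indices $\ell(b),\ell'(b)$, $b\in F$. By the Chinese Remainder Theorem, infinitely many $a\in\OK$ satisfy
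\[
g_{\ell(b)}+a+b=0\quad\text{and}\quad g'_{\ell'(b)}+a+b=0\qquad\text{for all }b\in F .
\]
For these $a$, both $S_ax$ and $S_ay$ vanish on $F$. So the system is proximal, and every orbit closure contains the zero sequence $\mathbf{0}$, which is a fixed point. This proves Theorem~\ref{thm:D}. An equicontinuous factor is then both proximal and distal, hence a single point.

For the joining, take
\[
J=\{(x,g)\in X_\gB\times G:x\leq\varphi(g)\}.
\]
It is invariant. It is closed, since its complement is the union over $a$ and $\ell$ of the open sets $\{x(a)=1,\ g_\ell+a=0\}$. It projects onto $X_\gB$ by~\eqref{eq:adm}, and onto $G$ because it contains $\{\mathbf{0}\}\times G$. It omits the point $(\raz_{\{0\}},0)$ of $X_\gB\times G$.\qed

\section{Other norms, orders and lattice points}

\begin{Remark}\label{rm:norms}
The only special property of the norm that we used is $\|xy\|\leq\|x\|\,\|y\|$. Any norm on $V$ acquires this property when multiplied by a large constant, and that merely rescales the real parameter $n$. Hence Theorem~\ref{thm:A}~(i) holds along the balls of every norm on $V$.
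\end{Remark}

\begin{Remark}
We never factored an ideal. The statements and proofs therefore remain valid with $\OK$ replaced by any order $\mathcal{O}$ of $K$, where coprimality means $\gb_k+\gb_\ell=\mathcal{O}$.
\end{Remark}

Lattice points are covered by the reduction given in~\cite[Section~4]{ADK}. Let $\Lambda\subseteq\R^d$ be a lattice, and let $\mathscr{B}$ be an infinite set of pairwise coprime integers $b\geq2$ with $\sum_{b\in\mathscr{B}}b^{-d}<\infty$. Take $K=\Q(2^{1/d})$ and any group isomorphism $j\colon\Lambda\to\OK$. It carries $b\Lambda$ to the ideal $b\OK$, of norm $b^d$, and these ideals form an Erd\H{o}s family. So Theorems~\ref{thm:A}--\ref{thm:E} hold for $\Lambda\setminus\bigcup_{b\in\mathscr{B}}b\Lambda$, with topological entropy $\prod_{b\in\mathscr{B}}(1-b^{-d})$. Since $j$ extends to a linear isomorphism $\R^d\to V$, Remark~\ref{rm:norms} gives genericity along the cubes $\Lambda\cap[-n,n]^d$ and along Euclidean balls.

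\end{document}
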